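\documentclass{amsproc}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{NA}[theorem]{Notation and Assumptions}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\bS{{\mathbb S}}
\def\cE{{\mathcal E}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cU{{\mathcal U}}
\def\ch{\operatorname{ch}}
\def\re{\operatorname{Re}}
\def\tr{\operatorname{tr}}
\def\ctr{\mathbin{\lrcorner}}

\begin{document}

\title{Fano manifolds of coindex three with nef diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 14C25, 14M17.}

\begin{abstract}
We determine all Fano manifolds of coindex three whose diagonal is a nef cycle. In dimension at least seven they are homogeneous. In dimension six the non-homogeneous ones are exactly the linear sections of the spinor tenfold which contain no $3$-plane.
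\end{abstract}

\maketitle

\section{Introduction}

F. Campana and T. Peternell \cite{CP} conjectured that a Fano manifold with nef tangent bundle is homogeneous. K. Watanabe \cite{Wat} confirmed this for Fano manifolds of {\it coindex three}, that is, of dimension $n$ and index $n-2$. Recent preprints give proofs of the conjecture in dimension six \cite{OAI} and, by T. Jiang and J. Li \cite{JL}, in all dimensions.

The tangent bundle of $X$ is the normal bundle of the diagonal $\Delta_X\subset X\times X$. If it is nef, then $\Delta_X$ is {\it nef}: it has non-negative intersection number with every $n$-dimensional subvariety of $X\times X$. This numerical condition, introduced by B. Lehmann and J. C. Ottem \cite{LO}, is strictly weaker. It holds for every manifold with the rational cohomology of $\P^n$, such as a prime Fano threefold of genus $12$. It does not force rational curves to be free, so the results of \cite{JL} do not apply to it. T. Suzuki and Watanabe \cite{SW} classified complete intersections and del Pezzo manifolds with nef diagonal, apart from odd-dimensional intersections of two quadrics. In coindex three, \cite{SW} and \cite[Section~3]{Wat} exclude the genera $g\leq 5$, while the arguments of \cite{Wat} for higher genus need the nefness of the tangent bundle.

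We give the complete classification in coindex three under the weaker hypothesis.

\begin{theorem}\label{MT}
Let $X$ be a Fano manifold of coindex three. Then $\Delta_X$ is nef if and only if $X$ is rational homogeneous or one of the following:
\begin{enumerate}
\item a $6$-dimensional smooth linear section of the spinor variety $S_4\subset \P^{15}$ which contains no $3$-plane;
\item a $5$-dimensional smooth linear section of $S_4$ or of $SG(3,6)$;
\item a smooth hyperplane section of $K(G_2)$;
\item $\P^1\times V_4$ or $\P^1\times V_5$;
\item a threefold of Picard number one and genus $12$, or a smooth divisor of bidegree $(1,2)$ in $\P^2\times\P^2$.
\end{enumerate}
\end{theorem}

A general $6$-dimensional linear section of $S_4$ contains no $3$-plane, but some smooth ones do (Remark~\ref{rem:both}). Thus nefness of the diagonal varies in this family, and we obtain:

\begin{corollary}
A Fano manifold of coindex three and dimension at least seven is homogeneous if and only if its diagonal is nef. The bound on the dimension is sharp.
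\end{corollary}

No case of the Campana--Peternell conjecture is used in the proof. Section~2 recalls Mukai's classification and collects some criteria. Section~3 treats threefolds and higher Picard number. Because of $\P^1\times V_4$ we need the three-dimensional case of \cite[Question~3.11]{SW}, and we include a proof there. Section~4 treats Picard number one and $g\neq 7$. The main case, $g=7$, occupies Section~5. For sixfolds we write the middle part of the diagonal in terms of quadric and cubic threefolds, and control their deformations by means of A. Kuznetsov's spinor quadratic line complex \cite{Kuz}.

\subsection{Notation and Conventions}
The base field is $\C$, and cycles are identified with their rational cohomology classes.
\begin{itemize}
\item $\rho_X$ is the Picard number and $\chi(X)=\Delta_X^2$ the topological Euler number.
\item A $k$-plane is a linear subspace $\P^k$. For a vector space $K$, $\P(K)$ is the space of lines in $K$. For a vector bundle $\cE$, $\P(\cE)={\rm Proj}({\rm Sym}\,\cE)$.
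\item $G(k,m)$ and $SG(k,m)$ are the ordinary and symplectic Grassmannians, $S_4$ is the $10$-dimensional spinor variety, and $K(G_2)\subset\P^{13}$ is the $5$-dimensional adjoint variety of $G_2$. We write $\cU$ for tautological subbundles, $\sigma_\lambda$ for Schubert classes and $h$ for the hyperplane class.
\item $V_d$ $(d\leq5)$ is a smooth del Pezzo threefold of degree $d$.
\item A class is {\it universally pseudoeffective} \cite{FL} if its pullback by any morphism from a projective manifold is pseudoeffective. Products of nef divisors and effective classes on homogeneous manifolds have this property. The product of such a class with a nef class is nef.
\end{itemize}

\section{Preliminaries}

Let $X$ be a Fano $n$-fold of coindex three, with $-K_X=(n-2)h$. Its genus $g$ is defined by $h^n=2g-2$.

\begin{theorem}[{\cite{Mu,Mel}; see \cite{IP}}]\label{thm:Mukai}
If $\rho_X=1$, then one of the following holds:
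\begin{enumerate}
\item $g\leq5$, and $X$ is a double cover of $\P^n$ or $Q^n$, or a complete intersection of type $(4)$, $(2,3)$ or $(2,2,2)$;
\item $g=6$, $n\leq6$, and $X$ is the intersection of the cone over $G(2,5)$ with a quadric and a linear space;
\item $g=7,8,9,10$, and $X$ is a linear section of $S_4$, $G(2,6)$, $SG(3,6)$, $K(G_2)$ respectively;
\item $g=12$, $n=3$ and $b_3(X)=0$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:basic}
Let $X$ be a projective manifold of dimension $n$.
\begin{enumerate}
\item If $\Delta_X$ is nef, then effective cycles on $X$ are nef, $\chi(X)\geq0$, and $\chi(X)\leq d\chi(Y)$ for every finite morphism of degree $d$ onto a manifold $Y$.
\item If $\Delta_X$ is nef, then every surjective morphism $f:X\to Y$ to a projective variety is equidimensional.
\item If the general member of a smooth projective family over an irreducible base has non-nef diagonal, then so does every member.
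\item If $X$ has the Betti numbers of $\P^n$, then $\Delta_X$ is nef.
\item If $\Delta_X$ is nef, then so is $\Delta_{\P^1\times X}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is in \cite[Section~4]{LO}. For (2), suppose that a fiber contains a subvariety $Z$ of dimension $k>n-\dim Y$. Let $H$ and $A$ be very ample on $X$ and $Y$. Then $f^*A$ is big on the intersection of $k-1$ general members of $|H|$. So $(mf^*A-H)H^{k-1}$ is effective for $m\gg0$. It is negative on $Z$, contrary to (1).

For (3), the relative Chow variety of the family of self-products has countably many components, each proper over the base. One of those parametrizing cycles negative on the diagonal must dominate the base, and hence surjects onto it.

In (4), $\Delta_X$ is a positive combination of products of nef divisors. In (5), the diagonal is the product of the pullbacks of $\Delta_X$ and of the nef divisor $\Delta_{\P^1}$.
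\end{proof}

\begin{lemma}\label{lem:move}
Let $X$ be a projective manifold, $B$ a projective variety of dimension $c$, and $Z\subset X\times B$ a closed subset. Assume that the general fiber $Z_b\subset X$ is the support of an effective cycle of codimension $c$ and class $\alpha$, and that all fibers of $Z\to X$ have dimension at most one. Let $f:Y\to X$ be a morphism from a projective manifold such that the fiber of $Z\to X$ over a general point of $f(Y)$ is finite. Then $f^*\alpha$ is effective.
\end{lemma}

\begin{proof}
We have $\dim (Y\times_XZ)\leq\dim Y$. Hence $f^{-1}(Z_b)$ has codimension at least $c$ for general $b$, and the pullback is a proper intersection.
\end{proof}

We shall also use that an intersection product with a regularly embedded subvariety whose normal bundle is globally generated is a sum of effective contributions, one from each distinguished variety \cite[Theorem~12.2]{Ful}. In particular, cutting an effective cycle by given hyperplanes yields an effective cycle supported on the intersection.

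\begin{remark}\label{rem:cases}
Homogeneous manifolds have nef diagonal. The manifolds of Theorem~\ref{thm:Mukai}~(1) do not, by \cite{SW} and \cite[Propositions~3.4 and 3.5]{Wat}. So we are left with the following cases:
\begin{enumerate}
\item[(i)] $n=3$ or $\rho_X\geq2$ (Propositions~\ref{prop:3fold} and \ref{prop:rho});
\item[(ii)] $n\geq4$, $\rho_X=1$ and $g=6,8,9,10$ (Propositions~\ref{prop:g6}, \ref{prop:g8}, \ref{prop:g9} and \ref{prop:g10});
\item[(iii)] $n\geq4$, $\rho_X=1$ and $g=7$ (Proposition~\ref{prop:g7} and Theorem~\ref{thm:six}).
\end{enumerate}
Together these results prove Theorem~\ref{MT}.
\end{remark}

\section{The cases where $n=3$ or $\rho_X\geq2$}

\subsection{Threefolds}

\begin{lemma}\label{lem:lines}
Let $X$ be a Fano threefold with nef diagonal. Let $T$ be a union of connected components of its Hilbert scheme which is a smooth curve and parametrizes numerically equivalent smooth rational curves $\ell$ with normal bundle $\cO\oplus\cO(-1)$. Let $Z\subset X\times T$ be the universal family and $m=\ell\cdot {\rm pr}_{X*}Z$. Then
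$$(\deg K_T-2m)^2\leq 2m^2\,b_3(X).$$
\end{lemma}

\begin{proof}
Pull $\Delta_X$ back to $Z\times Z$ and push it forward by the flat map to $T\times T$. We get a nef divisor class $N$. Write $N=N_0+\psi$, where $\psi$ is the K\"unneth component in $H^1\otimes H^1$. Then $N_0^2=2m^2$ and $N_0\cdot\Delta_T=2m$.

The normal bundle of $Z$ contains the pullback of the tangent bundle of $T$, with quotient of degree $-1$ on each $\ell$. Hence $N\cdot\Delta_T=Z^2=\deg K_T$. As an endomorphism of $H^1(T)$, $\psi$ therefore has trace $2m-\deg K_T$. It factors through $H^3(X)$, and its eigenvalues are real because it is fixed by the Rosati involution. Now use $0\leq N^2=2m^2-\tr(\psi\circ\psi)$ and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}\label{prop:3fold}
Theorem~\ref{MT} holds for $n=3$.
\end{proposition}

\begin{proof}
Let $\rho_X=1$. If $g\leq9$, then $\chi(X)<0$ by the tables in \cite[Chapter~12]{IP}. If $g=12$, Lemma~\ref{lem:basic}~(4) applies. Let $g=10$, so that $b_3=4$, and let $X$ be general. Lines on $K(G_2)$ are parametrized by $Q^5$. The dual tautological bundle has $c_1=3t$ and $c_2=3t^2$, where $t$ is the hyperplane class \cite{Ott}. The curve $T$ of lines on $X$ is the smooth zero locus of two general sections, so the lines have normal bundle $\cO\oplus\cO(-1)$. We get $K_T=t$ and $\deg K_T=18$. The lines sweep out a cycle of degree $54$, so $m=3$. The inequality of Lemma~\ref{lem:lines} fails, and Lemma~\ref{lem:basic}~(3) excludes all $X$ of genus $10$.

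Let $\rho_X\geq2$. By Lemma~\ref{lem:basic} we may assume that $\chi(X)\geq0$ and that $X$ has no birational contraction. By \cite{MM}, $X$ is then $\P^1\times\P^2$, its double cover branched in bidegree $(2,2)$, or a divisor of bidegree $(1,2)$ in $\P^2\times\P^2$. A general such double cover is a conic bundle over $\P^2$ with smooth quartic discriminant. The components of the singular fibers give $\deg K_T=8$ and $m=0$, so this family is excluded. On the divisor, the two hyperplane classes $u,v$ satisfy $u^3=v^3=0$, $u^2v=2$, $uv^2=1$, and $b_3=0$. The basis dual to $u,v$ is $v^2,u^2/2$. Hence $\Delta_X$ is a positive combination of products of nef divisors.
\end{proof}

\subsection{Higher Picard number}

\begin{proposition}\label{prop:rho}
Theorem~\ref{MT} holds when $n\geq4$ and $\rho_X\geq2$.
\end{proposition}

\begin{proof}
By the classification of Mukai and Wi\'sniewski (\cite{Mu,Wis}; see \cite[Section~7.2 and Table~12.7]{IP}), a non-homogeneous $X$ without birational contractions is one of the following fourfolds:
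\begin{enumerate}
\item[(a)] a divisor of bidegree $(1,2)$ in $\P^2\times\P^3$, a divisor of bidegree $(1,1)$ in $\P^2\times Q^3$, or an intersection of two divisors of bidegree $(1,1)$ in $\P^3\times\P^3$;
\item[(b)] a double cover of $\P^2\times\P^2$ branched in bidegree $(2,2)$;
\item[(c)] $\P^1\times V_d$ with $1\leq d\leq5$.
\end{enumerate}
We apply Lemma~\ref{lem:basic}. In (a) the second projection has a fiber containing $\P^2$. In (b) the branch divisor has Euler number $-12$, so $\chi(X)=30>2\chi(\P^2\times\P^2)$. In (c) we have $\chi(X)<0$ for $d\leq3$. Finally $V_5$ has the Betti numbers of $\P^3$, and $V_4$ has nef diagonal by Proposition~\ref{prop:V4} below.
\end{proof}

The idea of using the Hodge--Riemann relations on subvarieties of the self-product comes from \cite[Section~3]{LO}, where it is applied to holomorphic forms. We apply it to classes of type $(2,1)$, for which the non-primitive part has to be estimated.

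Let $Y=V_4\subset\P^5$ be given by $\sum x_i^2=\sum\lambda_ix_i^2=0$. Let $\Gamma$ be a resolution of a three-dimensional subvariety of $Y\times Y$, with projections $f_1,f_2$. Put $h_j=f_j^*h$ and $d_j=\frac14h_1^{3-j}h_2^j$.

On $H^{2,1}$ of a threefold we use the Hermitian form $\langle\beta,\beta'\rangle=-i\int\beta\bar\beta'$, which is positive on primitive classes. We extend it to pairs of classes by summing over the two entries. Let $\alpha=(\alpha^1,\alpha^2)$ be an orthonormal basis of $H^{2,1}(Y)$, and put $\alpha_j=f_j^*\alpha$ and $\tau=\re\langle\alpha_1,\alpha_2\rangle$. Then
\begin{equation}\label{eq:trace}
h_j\alpha_j=0,\quad \langle\alpha_1,\alpha_1\rangle=2d_0,\quad \langle\alpha_2,\alpha_2\rangle=2d_3,\quad \Delta_Y\cdot\Gamma=\textstyle\sum_j d_j-2\tau.
\end{equation}
For a pair $\eta=(\eta^1,\eta^2)$ of holomorphic $1$-forms on $\Gamma$, set
$$\nu=i\textstyle\sum_k\eta^k\bar\eta^k,\quad e_j=h_1^{2-j}h_2^j\nu\geq0,\quad P_1=\langle\alpha_1,h_2\eta\rangle,\quad P_2=\langle\alpha_2,h_1\eta\rangle.$$

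\begin{lemma}\label{lem:ineq}
We have $|P_1|^2\leq d_1e_1$ and $d_0|P_1|^2\leq(d_1^2-d_0d_2)e_0$. Symmetrically, $|P_2|^2\leq d_2e_1$ and $d_3|P_2|^2\leq(d_2^2-d_1d_3)e_2$.
\end{lemma}

\begin{proof}
The statement does not depend on the choice of $\alpha$. The surface $F$ of lines on $Y$ is abelian, the lines meeting a given line form a principal polarization $\Theta$, and the Abel--Jacobi map identifies $(F,\Theta)$ with the intermediate Jacobian \cite{Reid,Don}. The universal line $I$ is finite over $Y$, since $Y$ contains no plane or quadric cone. Let $\Phi:H^*(F)\to H^*(Y)$ be the map induced by $I$. Then $\Phi({\rm pt})=h^2/4$, and $\Phi(D)=(D\cdot\Theta)h$ for $D\in H^2(F)$. Writing $\Theta=i\sum\omega^k\bar\omega^k$, we may take $\alpha^k=\Phi(\Theta\omega^k)$.

For $z\in\C$ consider the holomorphic $2$-form $\varphi=\omega^1\omega^2+z(\eta^1\omega^2+\omega^1\eta^2)$. Integrating $h_2\varphi\bar\varphi$ over the fiber product of $f_1$ and $I\to Y$ gives
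$$0\leq d_1-2\re(\bar zP_1)+|z|^2e_1.$$
This proves the first inequality.

For the second we may assume $d_0>0$. Let $C\subset\P^5$ be the smooth curve of degree $16$ consisting of the points $(s_i)$ such that $(s_i^2)$ is a linear combination of $(1,\dots,1)$ and $(\lambda_i)$. Let $t$ be its hyperplane class. The formula $y_i=s_ix_i$ defines a morphism from $Y\times C$ to $Q^4=\{\sum y_i^2=0\}$ of degree $(h+t)^4/2=128$. The two classes of planes pull back to $\frac12((h+t)^2\pm\varepsilon)$, with $\varepsilon^2=256$. Changing the sign of $x_0$ exchanges them. Hence $\varepsilon\in H^3(Y)\otimes H^1(C)$, say
$$\varepsilon=\textstyle\sum_k(\alpha^k\bar\theta^k+\bar\alpha^k\theta^k),\qquad\theta^k\in H^{1,0}(C).$$
The composite of $\varepsilon$ with its transpose is a Hodge endomorphism of $H^3(Y)$ which is locally constant in $(\lambda_i)$. It is a scalar, because the Jacobian of a very general curve of genus two has endomorphism ring $\Z$. Therefore $i\int_C\theta^k\bar\theta^l=64\delta_{kl}$.

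Consider the quadratic form $q(\xi)=\xi^2((h_1+t)^2+f_1^*\varepsilon)$ on $H^{1,1}(\Gamma\times C,\R)$. The universal plane of one family is a $\P^1$-bundle over $Q^4$ with a morphism to $\P^3$. On its pullback to $\Gamma\times C$ we have $q(\xi)=2\xi^2\zeta^3$, where $\zeta$ is the nef class coming from $\P^3$. By the Hodge index theorem, $q$ has at most one positive eigenvalue. Now $q(h_1)>0$, and the classes
$$\delta=h_2-(d_1/d_0)h_1,\qquad v=\textstyle\sum_k(\eta^k\bar\theta^k+\bar\eta^k\theta^k)$$
are orthogonal to $h_1$. So $q(\delta,v)^2\leq q(\delta)q(v)$. We compute
$$q(\delta)=-128(d_1^2/d_0-d_2),\quad q(v)=-128e_0,\quad q(\delta,v)=128\re P_1.$$
Multiplying $\eta$ by a scalar of modulus one makes $P_1$ real, and the inequality follows.
\end{proof}

\begin{proposition}\label{prop:V4}
We have $\tau\leq\sqrt{d_0d_3}+\sqrt{d_1d_2}$. Hence $\Delta_{V_4}$ is nef.
\end{proposition}

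\begin{proof}
The second assertion follows from the first and (\ref{eq:trace}). If $d_1d_2=0$, then some $f_j$ has image of dimension at most one, and $\tau=0$. So let $d_1d_2>0$.

The inequality to be proved, Lemma~\ref{lem:ineq} and the first three identities in (\ref{eq:trace}) are preserved when the fundamental class is rescaled. They are also preserved when $(h_1,h_2,\alpha_1,\alpha_2)$ is replaced by $(s^2h_1,s^{-2}h_2,s^3\alpha_1,s^{-3}\alpha_2)$ with $s>0$. Thus we may assume $d_1=d_2=1$ and, by symmetry, $d_3\leq d_0$. The Hodge index theorem gives $d_0\leq1$. Put $u=\sqrt{d_0d_3}$.

For $\mu,c>0$, the class $\omega=\mu c^{1/2}h_1+\mu^{-1}c^{-1/2}h_2$ is nef and big, so $\omega^2:H^{1,0}\to H^{3,2}$ is bijective. We can therefore write
$$\mu\alpha_1-\mu^{-1}\alpha_2=\beta+\omega\eta,\qquad\omega\beta=0.$$
Approximating $\omega$ by K\"ahler classes shows that $\langle\beta,\beta\rangle\geq0$. Put
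$$e=\omega^2\nu=c\mu^2e_0+2e_1+c^{-1}\mu^{-2}e_2.$$
Pairing the decomposition with itself and with $\omega\eta$, we obtain
\begin{equation}\label{eq:two}
2\tau\leq2\mu^2d_0+2\mu^{-2}d_3+e,\qquad \tfrac12e^2\leq c^{-1}|P_1|^2+c|P_2|^2.
\end{equation}

If $u=0$, take $c=1$. Lemma~\ref{lem:ineq} gives $\frac12e^2\leq2e_1\leq e$, and letting $\mu\to0$ we get $\tau\leq1$.

If $u>0$, take $\mu^4=d_3/d_0$. Then $2\tau\leq4u+e$, so it suffices to show $e\leq2(1-u)$ for some $c$. For $u=1$, Lemma~\ref{lem:ineq} gives $P_1=P_2=0$, so $e=0$. For $u<1$ put $k=(1-d_3)/(1-u)\geq1$. Since $(1-d_0)(1-d_3)\leq(1-u)^2$, we have $k(1-d_0)\leq1-u$. Lemma~\ref{lem:ineq} now gives
$$(1-u)e\geq cuk|P_1|^2+\frac{u}{ck}|P_2|^2+2(1-u)\max_j|P_j|^2.$$
Take $c=\min\{1,(uk)^{-1/2}\}$. The numbers $c^{-1}-cuk$ and $c-u/(ck)$ are non-negative. Their sum is $2-u(k+k^{-1})$ or $c(1-u^2)$, and in both cases it is at most $2(1-u)$. Hence $(1-u)e\geq c^{-1}|P_1|^2+c|P_2|^2\geq\frac12e^2$ by (\ref{eq:two}), as required.
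\end{proof}

\section{The cases where $g=6,8,9$ and $10$}

From now on $\rho_X=1$ and $n\geq4$. When proving that $\Delta_X$ is not nef, we may assume that $X$ is general, by Lemma~\ref{lem:basic}~(3).

\begin{proposition}\label{prop:g6}
If $g=6$, then $\Delta_X$ is not nef.
\end{proposition}

\begin{proof}
For $n=4,5,6$ we have $\chi(X)=28,-12,32$ respectively \cite{DK}. A sixfold is a double cover of $G(2,5)$, whose Euler number is $10$. So Lemma~\ref{lem:basic}~(1) settles $n=5,6$.

Let $X\subset G(2,5)$ be a general fourfold and $p\in\C^5$ a general vector. Let $\mu:\tilde X\to X$ be the blow-up of the conic $C=\{U\in X\mid p\in U\}$, with exceptional divisor $E$. Projection from $p$ gives a morphism $f:\tilde X\to G(2,4)$ with $f^*\sigma_1=h-E$. It has degree two, because $(h-E)^4=10-8+2=4$. The Schubert basis of $G(2,4)$ is sent by $\mu_*f^*$ to
$$1,\quad h,\quad\sigma_2,\quad\sigma_{11},\quad\tfrac12(h^3-C),\quad2\,{\rm pt}.$$
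The diagonal of $\tilde X$ is a component of $(f\times f)^{-1}\Delta_{G(2,4)}$, and $T_{G(2,4)}$ is globally generated. Hence the class
$$\Gamma=(\mu\times\mu)_*(f\times f)^*\Delta_{G(2,4)}-\Delta_X$$
is effective. On $X$ we have $\sigma_2^2=4$ and $\sigma_{11}^2=2$. Therefore
$$\Gamma\cdot\Delta_X=2+4+4+2+4+2-28<0.$$
\end{proof}

The next lemma serves for both $g=8$ and $g=7$.

\begin{lemma}\label{lem:quadric}
Let $n=4$, and let $Q\subset X$ be a smooth quadric surface with $\ch_2(X)\cdot Q=-2$. Suppose that a globally generated bundle $\cE$ of rank two, with $c_1(\cE)=h$ and $c_2(\cE)\cdot Q=1$, has a nonzero section vanishing on $Q$. Then $\Delta_X$ is not nef.
\end{lemma}

\begin{proof}
The normal bundle of $Q$ has $c_1=0$ and $\ch_2=-2$, so $Q^2=2$. If the section vanished on a divisor, $\cE$ would have a globally generated quotient $I_Z(k)$ with $k\leq0$ and $Z$ of codimension at least two. This quotient would be $\cO_X$, contradicting $c_2(\cE)\neq0$. So $c_2(\cE)-Q$ is effective, and its intersection number with $Q$ is $-1$.
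\end{proof}

\begin{proposition}\label{prop:g8}
If $g=8$, then $\Delta_X$ is nef if and only if $X$ is $G(2,6)$ or $SG(2,6)$.
\end{proposition}

\begin{proof}
These are the cases $n=8,7$. Let $X$ be defined by a space $K$ of skew forms on $\C^6$ of dimension $k=8-n\in\{2,3,4\}$.

Suppose $k\leq3$. Some nonzero form in $K$ has a two-dimensional subspace $N$ in its kernel. It vanishes on $\{U\mid U\cap N\neq0\}$, whose class is $\sigma_3=(\sigma_2-\sigma_{11})h$. Cutting by the other $k-1$ equations gives an effective cycle on $X$. By the weak and hard Lefschetz theorems its class is $\sigma_2-\sigma_{11}$. On $G(3,6)$ we have $c_3(\wedge^2\cU^*)^3=\sigma_{21}^3=2$, so some three-dimensional subspace $W$ is isotropic for $K$. The plane $G(2,W)\subset X$ has intersection number $-1$ with $\sigma_2-\sigma_{11}$.

Suppose $k=4$. The Pfaffian cubic surface in $\P(K)$ contains a line. By the Kronecker normal form, this pencil of degenerate forms has a common isotropic subspace $W$ of dimension four. The triples consisting of $W$, a pencil vanishing on $W$ and a space $K$ containing the pencil form an irreducible variety. So for general $X$ the intersection $Q=G(2,W)\cap X$ is a smooth quadric surface. Since $\ch_2(X)=2\sigma_2-2h^2=-2\sigma_{11}$ and $\sigma_{11}\cdot Q=1$, Lemma~\ref{lem:quadric} applies to $\cU^*$.
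\end{proof}

\begin{proposition}\label{prop:g9}
If $g=9$, then $\Delta_X$ is nef if and only if $n\geq5$.
\end{proposition}

\begin{proof}
A smooth hyperplane section of $SG(3,6)$ has a full exceptional collection of length six \cite{Kuz2}, hence the Betti numbers of $\P^5$. It remains to exclude a general fourfold. The surfaces used below also appear in F. Han's study of these fourfolds \cite{Han}.

The dual variety of $SG(3,6)$ is a hypersurface. So $X=H_1\cap H_2$, where $H_1$ is a singular hyperplane section and $H_2$ is general. Use the chart $A\mapsto(1,A,{\rm adj}\,A,\det A)$ by symmetric $3\times3$ matrices, centered at a singular point of $H_1$. The equation of $H_1$ is $\tr(B\,{\rm adj}\,A)+c\det A=0$ for some symmetric matrix $B$. Choose $p\neq0$ with $p^{\rm t}Bp=0$. Then $H_1$ contains the closure of $\{{\rm rank}\,A\leq1\}$, a cone over the Veronese surface. It also contains the closure of $\{Ap=0\}$, a smooth quadric threefold.

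Cutting by $H_2$ gives a Veronese surface $S$ and a quadric surface $Q$ in $X$. They meet scheme-theoretically in a smooth conic $C$. By the excess intersection formula,
$$S\cdot Q=\deg N_{C/X}-\deg N_{C/Q}-\deg N_{C/S}=2-2-1<0.$$
\end{proof}

\begin{proposition}\label{prop:g10}
If $g=10$, then $\Delta_X$ is nef.
\end{proposition}

\begin{proof}
We may assume $n=4$. We use the following results of Kapustka--Ranestad \cite{KR} and Prokhorov--Zaidenberg \cite[Proposition~8.2 and Section~9]{PZ}, valid for every smooth $X$. The Hilbert scheme of lines is the flag variety of $\P^2$. The fibers of its two projections to $\P^2$ sweep out cubic scrolls, whose classes $s_1,s_2$ form an orthonormal basis of $H^4(X)$. Only finitely many lines pass through a point, unless the point is the vertex of a cubic cone, in which case they are its rulings. These vertices form a set of dimension at most one.

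Let $f:Y\to X$ be a morphism from a projective manifold. If $\dim f(Y)\leq1$, then $f^*s_i=0$. Otherwise $f^*s_i$ is effective by Lemma~\ref{lem:move} with $B=\P^2$. So $s_1$ and $s_2$ are universally pseudoeffective, and
$$\Delta_X=\tfrac1{18}\textstyle\sum_{j\neq2}h^j\times h^{4-j}+s_1\times s_1+s_2\times s_2$$
is nef.
\end{proof}

\section{The cases where $g=7$}

\subsection{The spinor variety}

We recall some standard facts; see \cite{Kuz,LM}. Let $V$ be a $10$-dimensional space with a nondegenerate symmetric form $(\ ,\ )$, so that $S_4$ is one family of maximal isotropic subspaces $U\subset V$. Put $\bS=H^0(S_4,\cO(1))$. There is an equivariant symmetric bilinear map $\gamma:\bS\times\bS\to V$, and $\gamma(x):=\gamma(x,x)$ is isotropic for all $x$.

Given $U\in S_4$, an isotropic complement and a volume form give identifications $V=U\oplus U^*$, $\wedge^4U=U^*$ and $\bS=\C\oplus\wedge^2U\oplus\wedge^4U$. With suitable normalizations,
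\begin{equation}\label{eq:gamma}
\gamma(x_0,x_2,x_4)=\bigl(x_2\ctr x_4,\ x_0x_4-\tfrac12x_2\wedge x_2\bigr),
\end{equation}
where $(u\wedge v)\ctr\phi=\phi(v)u-\phi(u)v$. Here $x_0$ is the value of $x$ at $U$. If $x_0=0$, then $x_2$ is the differential of $x$, a well-defined element of the fiber of $\wedge^2\cU\otimes\cO(1)$.

The $x\neq0$ with $\gamma(x)=0$ are the pure spinors. They correspond to the maximal isotropic subspaces $W$ of the other family. The associated hyperplane section $\{U\mid U\cap W\neq0\}$ is singular along the $4$-plane $\{U\mid\dim U\cap W=4\}$.

For an isotropic vector $p\neq0$, the variety $Q_p=\{U\mid p\in U\}$ is a $6$-dimensional quadric of class $\sigma_4$. The form $y\mapsto(p,\gamma(y))$ descends to $H^0(Q_p,\cO(1))$ and is the equation of the dual quadric. If $x_0\neq0$ and the second component of (\ref{eq:gamma}) vanishes, then so does the first. Hence
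\begin{equation}\label{eq:vanish}
\gamma(x)\neq0\ \Longrightarrow\ x\text{ vanishes on }Q_{\gamma(x)}.
\end{equation}

The classes $a=\sigma_3-\sigma_{21}$ and $b=2\sigma_{21}-\sigma_3$ form a basis of $H^6(S_4,\Z)$. Let $p_k$ be the $k$-th power sum of the Chern roots of $\cU^*$. Pieri's formula and $c_k(\cU^*)=2\sigma_k$ give
\begin{equation}\label{eq:classes}
ah=\sigma_4,\quad h^3=3a+2b,\quad p_1=2h,\quad p_2=0,\quad p_3=-2b.
\end{equation}

Let $X\subset S_4$ be a smooth linear section defined by a subspace $K\subset\bS$ of dimension $k=10-n$. If $k\leq5$, then $K$ contains no pure spinor, since $X$ would meet the corresponding $4$-plane.

\subsection{Linear sections of dimension different from six}

\begin{proposition}\label{prop:g7}
The diagonal of $X$ is nef if $n=5$, and is not nef if $n=4,7,8,9$.
\end{proposition}

\begin{proof}
For $n=5$, $X$ has the Betti numbers of $\P^5$ by \cite{Kuz}.

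Let $1\leq k\leq3$ and $0\neq x\in K$. Cut $Q_{\gamma(x)}$ by the other $k-1$ equations. By (\ref{eq:vanish}), (\ref{eq:classes}) and the Lefschetz theorems, we get an effective cycle of class $a$ on $X$. For a two-dimensional isotropic subspace $U'$, the $3$-plane $P=\{U\mid U\supset U'\}$ has $\sigma_3\cdot P=0$ and $\sigma_{21}\cdot P=1$. So $a\cdot P=-1$, and it suffices to show that every three-dimensional $K$ vanishes on such a $P$. By properness it is enough to do so for general $K$.

An orthogonal decomposition $V=V'\oplus V''$ with $\dim V'=4$ gives a subvariety $\P^1\times\P^3=\{U'\oplus U''\}$ of $S_4$, swept out by such $3$-planes. The linear forms vanishing on it form a summand $\C^2\otimes\C^4$ of $\bS$. On this summand $\gamma$ is the map to $\wedge^2\C^4=V''$ given by $2\times2$ minors. For a general three-dimensional $K\subset\C^2\otimes\C^4$, the set $\gamma(K)$ spans $V''$, as the matrix $\left(\begin{smallmatrix}x&y&z&0\\0&x&y&z\end{smallmatrix}\right)$ shows. So $K$ determines the decomposition. These $K$ thus form a family of dimension $24+15=\dim G(3,16)$, as required.

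Let $n=4$. The pure spinors form a nondegenerate tenfold in $\P^{15}$, so a general $K$ is spanned by three general pure spinors and three general vectors. Let $W_1,W_2,W_3$ correspond to the pure spinors, and let $p$ span $W_1\cap W_2$. As $X$ is smooth, the spaces $U\cap W_3$ form a bundle $\cE^*$ of rank two on $X$. The first two hyperplanes contain $Q_p$. The third cuts it in a cone over $G(2,W_3\cap p^\perp)$, the projection being $U\mapsto U\cap W_3$. Hence $Q=Q_p\cap X$ is a smooth quadric surface, mapped isomorphically onto a linear section of this Grassmannian. It follows that $c_1(\cE)=h$ and $c_2(\cE)\cdot Q=1$, and that the section $(p,\cdot)$ of $\cE$ vanishes on $Q$. Finally $\ch_2(X)=\ch_2(\wedge^2\cU^*)-3h^2=-h^2$, so Lemma~\ref{lem:quadric} applies.
\end{proof}

\subsection{Linear sections of dimension six}

The rest of the paper proves the following.

\begin{theorem}\label{thm:six}
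A smooth $6$-dimensional linear section $X$ of $S_4$ has nef diagonal if and only if it contains no $3$-plane.
\end{theorem}

By \cite{Kuz} we have $b_6(X)=2$. From (\ref{eq:classes}), $\sigma_4^2=0$ and $h^6=12$ we get $a^2=b^2=0$ and $ab=1$ on $X$. Thus $a,b$ is a basis of $H^6(X,\Z)$ with degrees $2$ and $3$, and
\begin{equation}\label{eq:diag}
\Delta_X=\tfrac1{12}\textstyle\sum_{j\neq3}h^j\times h^{6-j}+a\times b+b\times a.
\end{equation}
A $3$-plane in $X$ has class $ma+m'b$ with $2m+3m'=1$, so its self-intersection $2mm'$ is negative. This proves one implication. For the other, by (\ref{eq:diag}) it suffices to show that $a$ is universally pseudoeffective and $b$ is nef.

\begin{NA}\label{NA}
From now on $\dim K=4$ and $X$ contains no $3$-plane. Polarizing $(\gamma(x),\gamma(x))=0$ shows that
$$r(x\wedge y):=(\gamma(x),\gamma(y))=-2(\gamma(x,y),\gamma(x,y))$$
defines a section of $\cO(2)$ on $G(2,K)$. Its zero locus $R$ is the spinor quadratic line complex of \cite{Kuz}. For $[x]\in\P(K)$ and $L\in R$ we put
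$$A_x=Q_{\gamma(x)}\cap X,\qquad \Omega_L=\{U\mid\dim U\cap V_L\geq2\},\qquad B_L=\Omega_L\cap X,$$
where $V_L=\gamma({\rm Sym}^2L)$, an isotropic subspace of $V$.
\end{NA}

\subsubsection{Two families of threefolds}

\begin{lemma}\label{lem:AB}
The cycle $A_x$ has dimension three and class $a$. For $L\in R$ we have $\dim V_L=3$, the elements of $L$ vanish on $\Omega_L$, and $B_L$ has dimension three and class $b$.
\end{lemma}

\begin{proof}
By the Lefschetz theorem, subvarieties of $X$ of dimension at least four have degree divisible by $12$. By (\ref{eq:vanish}), $A_x$ is cut out of $Q_{\gamma(x)}$ by three hyperplanes. So it has dimension three, and its class is $a$ by (\ref{eq:classes}).

Since $\gamma$ has no zero on $\P(K)$, we have $\dim V_L\geq2$. If equality held, two distinct points $[x],[y]\in\P(L)$ would have the same image under $\gamma$, and $A_x$ would have dimension at least four. So $\dim V_L=3$, and $\Omega_L$ is a Schubert variety of class $\sigma_{32}$, of dimension five and degree three.

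For general $U\in\Omega_L$, the line $\P(U\cap V_L)$ meets the conic $\gamma(\P(L))$ in two points. So $L$ vanishes on $\Omega_L$ by (\ref{eq:vanish}). As before, $B_L$ has dimension three and degree three. For general $p$ the intersection $\Omega_L\cap Q_p$ is a line, whence $B_L\cdot a=\sigma_{32}\sigma_4h=1$. These two numbers determine the class.
\end{proof}

\begin{lemma}\label{lem:noplane}
The complex $R$ contains neither all lines through a point of $\P(K)$ nor all lines in a plane of $\P(K)$.
\end{lemma}

\begin{proof}
If $R$ contains all lines through $[x]$, then the image of $K$ in $H^0(Q_{\gamma(x)},\cO(1))$ is isotropic for the dual quadric. So $K$ vanishes on a $3$-plane of $Q_{\gamma(x)}$, contrary to \ref{NA}.

Suppose that $R$ contains all lines in a plane $\P(M)$. Then $\gamma(M)$ spans an isotropic subspace. Assume that this span is some $U\in S_4$. Then $x_0=0$ and $x_2\wedge x_2=0$ for all $x\in M$. A space of decomposable bivectors of dimension at most three lies in $\wedge^2U'$ for a hyperplane $U'\subset U$. By (\ref{eq:gamma}) we get $\gamma(M)\subset U'$, which is absurd.

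Hence $\gamma(M)$ lies in a maximal isotropic subspace $W$ of the other family. Let $U$ be a general point of the $4$-plane $\{U\mid\dim U\cap W=4\}$. By Bertini's theorem, the $[x]\in\P(M)$ with $\gamma(x)\in U$ form a smooth conic. By (\ref{eq:vanish}), $M$ vanishes on this $4$-plane. So $X$ again contains a $3$-plane.
\end{proof}

In particular $\dim R=3$. For $U\in X$, let $\Phi_U\subset\P(K)$ be the scheme defined by the quadrics $x_2\wedge x_2=0$. Let $\Sigma_U$ be the set of lines meeting $\Phi_U$ in a scheme of length at least two. Equivalently, $L\in\Sigma_U$ if ${\rm Sym}^2L\to V/U$ has rank at most one. In that case $U$ contains $\gamma(x),\gamma(y)$ or $\gamma(x),\gamma(x,y)$ for some basis $x,y$ of $L$, so $L\in R$. Thus, as sets,
$$\Phi_U=\{[x]\mid U\in A_x\},\qquad\Sigma_U=\{L\in R\mid U\in B_L\}.$$
The same argument and Lemma~\ref{lem:noplane} give the following, for any $U\in S_4$:
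\begin{itemize}
\item[$(*)$] If a three-dimensional subspace $M\subset K$ vanishes at $U$, then there is no hyperplane $U'\subset U$ with $x_2\in\wedge^2U'$ for all $x\in M$.
\end{itemize}

\begin{lemma}\label{lem:fibers}
For $U\in X$, both $\Phi_U$ and $\Sigma_U$ have dimension at most one. If $\Phi_U$ is infinite, it contains a line. If $\Sigma_U$ is infinite, then $\Phi_U$ contains a line or has a point with two-dimensional tangent space.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:noplane}, $\Phi_U$ has no point with three-dimensional tangent space and contains no conic, smooth or not. Being an intersection of quadrics, it contains no surface and no plane curve other than a line.

Suppose that $\Phi_U$ contains an irreducible non-planar curve $C$. For $[x]\in C$, the lines of $R$ through $[x]$ form a conic which contains the projection of $C$ from $[x]$, and is therefore smooth. But the discriminant of this conic is a quartic form in $x$, so it vanishes somewhere on $C$. Hence all curves in $\Phi_U$ are lines.

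The map $x\mapsto x_2$ is injective on $K$, by (\ref{eq:gamma}). It sends a line of $\Phi_U$ to a pencil $e\wedge U_3$, where $e\in U_3\subset U$ and $\dim U_3=3$. Two distinct lines of $\Phi_U$ would be disjoint. Their spaces $U_3$ and $U_3'$ intersect, so the first line and some point of the second would span a plane violating $(*)$. So there is at most one line $\P(L)$.

Suppose that the tangent space of $\Phi_U$ is two-dimensional at every point of $\P(L)$. Write $x_2=e\wedge v_x$ for $x\in L$, and let $\bar y$ be the image of $y_2$ in $\wedge^2(U/e)$ for $y\in K/L$. For each $x\in L$ there is $y\neq0$ with $v_x\wedge\bar y=0$. If one $y$ serves for two points of $\P(L)$, then it serves for all, and $\Phi_U$ contains a planar double line. Otherwise infinitely many $[y]$ occur, so all $\bar y$ are decomposable. They then lie in $\wedge^2(U'/e)$ for a hyperplane $U'\subset U$ containing $e$. So $K$ maps to $\wedge^2U'+e\wedge U$, in which $\wedge^2U'$ has codimension one. This contradicts $(*)$.

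Thus only finitely many points have two-dimensional tangent space, and $\Sigma_U$ is contained in a finite union of pencils. The last assertion is clear.
\end{proof}

\subsubsection{Pencils in the complex}

Let $\Lambda$ be the reduced scheme of flags $N\subset M\subset K$, with $\dim N=1$ and $\dim M=3$, such that every $L$ with $N\subset L\subset M$ lies in $R$. We use the same letters for the tautological bundles, and put $t=c_1(N^*)$ and $t'=c_1(M^*)$. Both classes are nef.

\begin{lemma}\label{lem:pencil}
The classes $t$ and $t'$ are numerically equivalent on $\Lambda$. Consequently, on a projective manifold mapping to $\Lambda$, every line subbundle $N'\subset M$ with $c_1(N')=-t$ satisfies $c_1(M/N')=0$ and $c_2(M/N')=t^2$.
\end{lemma}

\begin{proof}
On the lines through $N$, the form $r$ is a section of ${\rm Sym}^2(K/N)^*(2t)$. It vanishes nowhere by Lemma~\ref{lem:noplane}. It is divisible by the equation of $M$, a nowhere vanishing section of $(K/N)^*(t')$. The quotient defines a second plane through $N$, and hence an involution $\iota$ of $\Lambda$ with
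$$\iota^*t=t,\qquad \iota^*t'=2t-t'.$$
Dually, the lines in $\P(M)$ give an involution $\iota'$ with $\iota'^*t'=t'$ and $\iota'^*t=2t'-t$. Then $\iota^*\iota'^*$ fixes $t-t'$ and sends $t$ to $t+2(t-t')$. So $t+2m(t-t')$ is nef for every $m\in\Z$, which forces $t\equiv t'$. Finally $c(M/N')=(1+t')^{-1}(1-t)^{-1}$.
\end{proof}

We now compute $a$ and $b$ on the loci where Lemma~\ref{lem:move} does not apply. Put $\lambda=h-2t$. In both cases we shall find
\begin{equation}\label{eq:rel}
\lambda^2=-t^2,\qquad p_3=4t^3-8\lambda t^2.
\end{equation}
By (\ref{eq:classes}), these relations imply
\begin{equation}\label{eq:ab}
a=ht^2,\qquad b=4\lambda t^2-2t^3=2t^3+2(\lambda+t)^3.
\end{equation}

\begin{lemma}\label{lem:A}
Let $f:Y\to X$ be a morphism from a projective manifold such that $\Phi_U$ contains a line for general $U\in f(Y)$. Then $f^*a$ and $f^*b$ are pseudoeffective.
\end{lemma}

\begin{proof}
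Let $\P(L)\subset\Phi_U$, and write $x_2=e\wedge v_x\in e\wedge U_3$ for $x\in L$. By (\ref{eq:gamma}),
$$\gamma(x)=x_4(v_x)e-x_4(e)v_x.$$
The linear form $x\mapsto x_4(e)$ is nonzero on $L$, since otherwise $\gamma$ would have a zero. Let $N$ be its kernel. Then $\gamma$ induces isomorphisms $N^{\otimes2}\cong\C e$ and ${\rm Sym}^2L\cong U_3$. For $x\in L$ and $y\in K$, the number $(e,\gamma(x,y))$ is a multiple of $e\wedge x_2\wedge y_2=0$. So the conic of lines of $R$ through $N$ is singular at $L$, and there is $M\supset L$ with $(N,M)\in\Lambda$.

After replacing $Y$ by a generically finite cover, we may assume that $N\subset L\subset M$ are bundles on $Y$. Put $\beta=c_1((L/N)^*)$. Lemma~\ref{lem:pencil} gives $\beta^2=-t^2$. The map $x\mapsto x_2$ identifies $L(2t-h)$ with $U_3/\C e\cong{\rm Sym}^2L/N^{\otimes2}$. Comparing first Chern classes gives $\beta=\lambda$.

So $\cU^*$ has Chern roots $2t,\ t+\lambda,\ 2\lambda,\ u_1,\ u_2$. From $p_1=2h$ and $p_2=0$ we get $u_1+u_2=t-\lambda$ and $u_1u_2=0$. This gives (\ref{eq:rel}). The classes $h$, $t$ and $\lambda+t=c_1(L^*)$ are nef, so (\ref{eq:ab}) proves the lemma.
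\end{proof}

\begin{lemma}\label{lem:B}
Let $T\subset X$ be a three-dimensional subvariety such that $\Phi_U$ has a point with two-dimensional tangent space for general $U\in T$. Then $b\cdot T\geq0$.
\end{lemma}

\begin{proof}
For $(N,M)\in\Lambda$, the subspace $W=\gamma(N,M)$ of $V$ is isotropic. It is isomorphic to $N\otimes M$ by Lemma~\ref{lem:AB}. Let $\cP\to\Lambda$ be the $\P^1$-bundle of all $U\in S_4$ containing $W$. If $\P(M)$ is the tangent plane of $\Phi_U$ at $N$, then $(N,M,U)\in\cP$. So $T$ is the image of a three-dimensional subvariety $T'\subset\cP$.

We first prove (\ref{eq:rel}) on any projective manifold mapping to $\cP$. Let $(N,M,U)\in\cP$ and $N=\C x$. Since $U\in\Omega_L$ for every $L$ in the pencil, $M$ vanishes at $U$. Moreover $x_2\wedge y_2=0$ for all $y\in M$. Put $p=\gamma(x)$. By (\ref{eq:gamma}) we can write $x_2=p\wedge e$, and then $x_4(p)=0$ and $x_4(e)=1$. For $y\in M$ we have $y_2=p\wedge v+v'\wedge e$ for some $v,v'\in U$, and (\ref{eq:gamma}) gives $2\gamma(x,y)\equiv v'$ modulo $p$ and $e$. Thus
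$$y_2=p\wedge w_y+2\gamma(x,y)\wedge e$$
for some $w_y\in U$, with $w_x=-e$. The class of $w_y$ modulo $W$ does not depend on the choice of $e$. So $y\mapsto w_y$ defines a homomorphism $M(2t-h)\to\cU/W$.

This homomorphism is surjective at every point. Otherwise a hyperplane $U'\supset W$ of $U$ would contain all $w_y$, hence also $e$, contrary to $(*)$. So $\cU/W\cong(M/N')(-\lambda)$ for a line subbundle $N'\subset M$. From $p_1=2h$ and $c_1(W^*)=4t$ we get $c_1(N')=-t$. By Lemma~\ref{lem:pencil}, the Chern roots of $\cU^*$ are formally
$$2t,\qquad t\pm it,\qquad\lambda\pm it.$$
Now $p_2=0$ gives $\lambda^2=-t^2$, and the formula for $p_3$ follows.

If $t^3\cdot T'=0$, then $b\cdot T'=4ht^2\cdot T'\geq0$ by (\ref{eq:ab}). Otherwise the image $\Lambda_0$ of $T'$ in $\Lambda$ is a three-dimensional family of lines on $R\subset\P^5$. By a theorem of B. Segre \cite{Seg}, a threefold swept out by such a family is a quadric or is covered by planes. By Lemma~\ref{lem:noplane}, $R$ contains no plane. So $\Lambda_0$ is the family of lines on a smooth hyperplane section of $G(2,K)$, and it projects isomorphically onto $\P(K)=\P^3$. Hence $\cP|_{\Lambda_0}=\P(\cE)$, with tautological class $\lambda$, for a bundle $\cE$ of rank two on $\P^3$. By (\ref{eq:rel}), $c_1(\cE)=0$ and $c_2(\cE)=1$.

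We claim that $H^0(\cE)=0$. If not, take the largest $m\geq0$ with $H^0(\cE(-m))\neq0$. The nef class $\sigma_{21}=a+b=5\lambda t^2$ has degree $-5m$ on the effective divisor $\lambda-mt$, so $m=0$. A section of $\cE$ then vanishes exactly on a line whose normal bundle has degree zero, which is absurd.

Thus $\cE$ is stable with $c_1=0$ and $c_2=1$, so it is a null-correlation bundle \cite[Chapter~II, Section~4.3]{OSS}. In particular $\cE(1)$ is globally generated and $\lambda+t$ is nef. Now (\ref{eq:ab}) gives $b\cdot T'\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Let $X$ be as in \ref{NA}, and let $f:Y\to X$ be a morphism from a projective manifold. If $\Phi_U$ is finite for general $U\in f(Y)$, then $f^*a$ is effective by Lemmas~\ref{lem:move} and \ref{lem:fibers}, applied to the family $\{A_x\}$. Otherwise Lemma~\ref{lem:A} applies. So $a$ is universally pseudoeffective.

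Let $T\subset X$ be a three-dimensional subvariety. If $\Sigma_U$ is finite for general $U\in T$, apply Lemma~\ref{lem:move} to a resolution of $T$ and the family $\{B_L\}$ over a component of $R$. We get $b\cdot T\geq0$. Otherwise the same inequality follows from Lemmas~\ref{lem:fibers}, \ref{lem:A} and \ref{lem:B}. So $b$ is nef, and $\Delta_X$ is nef by (\ref{eq:diag}).
\end{proof}

\begin{remark}\label{rem:both}
Both alternatives of Theorem~\ref{thm:six} occur. The $3$-planes on $S_4$ form two families, of dimensions $13$ and $14$, and containing a given one imposes $16$ conditions on $K$. So a general $X$ contains none.

On the other hand, the linear forms vanishing on a $4$-plane of $S_4$ form an embedded tangent space $\P^{10}$ of the variety of pure spinors. It meets that variety in a $7$-dimensional cone over $G(2,5)$, so a general plane in this $\P^{10}$ contains no pure spinor. The same holds for the span $\P(K)$ of this plane and a general point of $\P^{15}$. The corresponding sixfold is smooth by \cite[Lemma~2.2]{LM}, and it contains a $3$-plane.
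\end{remark}

\begin{thebibliography}{99}

\bibitem{CP} F. Campana and T. Peternell, {\it Projective manifolds whose tangent bundles are numerically effective}, Math. Ann. 289 (1991).

\bibitem{DK} O. Debarre and A. Kuznetsov, {\it Gushel--Mukai varieties: linear spaces and periods}, Kyoto J. Math. 59 (2019).

\bibitem{Don} R. Donagi, {\it Group law on the intersection of two quadrics}, Ann. Scuola Norm. Sup. Pisa 7 (1980).

\bibitem{FL} M. Fulger and B. Lehmann, {\it Positive cones of dual cycle classes}, Algebr. Geom. 4 (2017).

\bibitem{Ful} W. Fulton, {\it Intersection theory}, second edition, Springer, 1998.

\bibitem{Han} F. Han, {\it Geometry of the genus 9 Fano 4-folds}, Ann. Inst. Fourier 60 (2010).

\bibitem{IP} V. A. Iskovskikh and Yu. G. Prokhorov, {\it Fano varieties}, Encyclopaedia Math. Sci. 47, Springer, 1999.

\bibitem{JL} T. Jiang and J. Li, {\it Homogeneity of convex rationally connected varieties}, arXiv:2612.40929.

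\bibitem{KR} M. Kapustka and K. Ranestad, {\it Vector bundles on Fano varieties of genus ten}, Math. Ann. 356 (2013); arXiv:1005.5528.

\bibitem{Kuz2} A. Kuznetsov, {\it Hyperplane sections and derived categories}, Izv. Math. 70 (2006).

\bibitem{Kuz} A. Kuznetsov, {\it On linear sections of the spinor tenfold, I}, Izv. Math. 82 (2018); arXiv:1801.00037.

\bibitem{LO} B. Lehmann and J. C. Ottem, {\it Positivity of the diagonal}, Adv. Math. 335 (2018); arXiv:1707.08659.

\bibitem{LM} Y. Liu and L. Manivel, {\it On linear sections of the spinor tenfold II}, arXiv:2504.21056.

\bibitem{Mel} M. Mella, {\it Existence of good divisors on Mukai varieties}, J. Algebraic Geom. 8 (1999).

\bibitem{MM} S. Mori and S. Mukai, {\it Classification of Fano 3-folds with $B_2\geq2$}, Manuscripta Math. 36 (1981); erratum, 110 (2003).

\bibitem{Mu} S. Mukai, {\it Biregular classification of Fano 3-folds and Fano manifolds of coindex 3}, Proc. Nat. Acad. Sci. U.S.A. 86 (1989).

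\bibitem{OSS} C. Okonek, M. Schneider and H. Spindler, {\it Vector bundles on complex projective spaces}, Birkh\"auser, 1980.

\bibitem{OAI} OpenAI, {\it The Campana--Peternell conjecture in dimension six}, preprint, 2026, github.com/openai/math.

\bibitem{Ott} G. Ottaviani, {\it On Cayley bundles on the five-dimensional quadric}, Boll. Un. Mat. Ital. A 4 (1990).

\bibitem{PZ} Yu. Prokhorov and M. Zaidenberg, {\it Fano--Mukai fourfolds of genus 10 as compactifications of $\C^4$}, Eur. J. Math. 4 (2018); arXiv:1706.04926.

\bibitem{Reid} M. Reid, {\it The complete intersection of two or more quadrics}, thesis, Cambridge, 1972.

\bibitem{Seg} B. Segre, {\it Sulle $V_n$ contenenti pi\`u di $\infty^{n-k}$ $S_k$, I, II}, Atti Accad. Naz. Lincei Rend. 5 (1948).

\bibitem{SW} T. Suzuki and K. Watanabe, {\it Varieties with nef diagonal}, arXiv:1803.08216.

\bibitem{Wat} K. Watanabe, {\it Fano manifolds of coindex three admitting nef tangent bundle}, arXiv:1904.10185.

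\bibitem{Wis} J. A. Wi\'sniewski, {\it On Fano manifolds of large index}, Manuscripta Math. 70 (1991).

\end{thebibliography}

\end{document}
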